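\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\bf Spectral asymptotics of Kohn Laplacians on spherical
space forms and their higher rank analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}. Let \(R_M(\lambda)\) be the Weyl remainder of
the Kohn Laplacian on functions on a spherical space form
\(M=\Gamma\backslash S^{2d+1}\). For lens spaces, Fan, Kim, Plzak, Shors,
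Sottile and Zeytuncu conjectured that \(R_M(\lambda)\) is
\(O(\lambda^d\log\lambda)\) but not \(O(\lambda^d)\). We prove this for
every \(\Gamma\) and every \(d\), in the stronger form
\[
 R_M(\lambda)=O\bigl(\lambda^d(\log\lambda)^{2/3}\bigr),\qquad
 R_M(\lambda)=\Omega_\pm\bigl(\lambda^d\log\log\lambda\bigr).
\]
We then replace the sphere by a homogeneous circle bundle over any
Hermitian symmetric space of compact type. If the base has rank at least
two, we obtain a two-term Weyl law with a bounded oscillating second
coefficient and error \(O(\lambda^{d-1/4+\eps})\). In this class of
manifolds, therefore, \(R_M(\lambda)=O(\lambda^d)\) holds if and only if
\(M\) is not a spherical space form.

\medskip
\noindent\textbf{MSC2020.} Primary 35P20, 32W10; Secondary 32M15, 11N37, 11L07

\smallskip
\noindent\textbf{Keywords.} Kohn Laplacian; Weyl remainder; Lens space;
Hermitian symmetric space

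\section{Introduction}

On a strictly pseudoconvex CR manifold of dimension \(2d+1\), parabolic
scaling predicts a Weyl law of order \(\lambda^{d+1}\) for the Kohn
Laplacian, with a remainder of order \(\lambda^d\). We decide when the
second prediction is correct for the CR manifolds attached to Hermitian
symmetric spaces of compact type. The answer depends only on the rank.

The rank one examples are the spherical space forms
\(M=\Gamma\backslash S^{2d+1}\), where \(d\geq1\) and
\(\Gamma\subset U(d+1)\) is a finite group acting freely on the sphere. We
write \(\Box\) for one half of the Kohn Laplacian of Folland \cite{Fol72},
so that \(\Box\) acts by \(q(p+d)\) on spherical harmonics of bidegree
\((p,q)\). The kernel of \(\Box\) is infinite-dimensional, and
\(N_M(\lambda)\) denotes the number of eigenvalues in \((0,\lambda]\), with
multiplicity. Put
\begin{equation}\label{cd}
 R_M(\lambda)=N_M(\lambda)-\frac{c_d}{|\Gamma|}\lambda^{d+1},\qquad
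 c_d=\frac1{(d+1)!}\sum_{n\geq1}
 \frac{\binom{n+d-1}{d-1}+\binom{n-1}{d-1}}{n^{d+1}}.
\end{equation}
Fan, Kim, Plzak, Shors, Sottile and Zeytuncu \cite{FKP23} proved that
\(R_M(\lambda)=o(\lambda^{d+1})\) on lens spaces, that is, for cyclic
\(\Gamma\). They proposed the following refinement.

\begin{conjecture}\label{conj}
On a lens space of dimension \(2d+1\), one has
\(R_M(\lambda)=O(\lambda^d\log\lambda)\), whereas
\(R_M(\lambda)=O(\lambda^d)\) is false.
\end{conjecture}

We prove both halves of Conjecture~\ref{conj} for all spherical space
forms, with a smaller power of the logarithm in the first half and with
both signs in the second. We also show that the unbounded factor
disappears in every higher rank.

\subsection{Main results}

Let \(X=G/K\) be a Hermitian symmetric space of compact type, possibly
reducible, of complex dimension \(d\) and rank \(r\). We take \(G\) compact,
semisimple and simply connected. Fix an ample line bundle on \(X\). Its
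space of holomorphic sections \(V\) is an irreducible unitary \(G\)-module,
and \(X\) embeds in \(\mathbb P(V^*)\) with some degree \(\deg X\). Let
\(P\) be the set of unit vectors in \(V^*\) lying over \(X\). This is a
strictly pseudoconvex CR manifold of dimension \(2d+1\), and we give it the
metric induced from \(V^*\). We consider
\begin{equation}\label{class}
 M=\Gamma\backslash P,\qquad
 \Gamma\subset U(1)\cdot G\subset U(V^*)
 \text{ finite and acting freely on }P.
\end{equation}
We normalize \(\Box\) as on the sphere and set
\[
 R_M(\lambda)=N_M(\lambda)-\frac{c_d\deg X}{|\Gamma|}\lambda^{d+1}.
\]
If \(r=1\), then \(X=\C\mathbb P^d\), and the manifolds \eqref{class} are
the spherical space forms, up to a constant factor in the metric. The
links \(\{z\in\C^{d+2}:\sum z_i^2=0,\ |z|=1\}\), \(d\geq2\), are examples
with \(r=2\). Grassmannians give examples of every rank.

Our first two theorems concern rank one, in the normalization \eqref{cd}.
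We write \(\gamma\) for Euler's constant and put
\[
 \kappa_M=\frac1{|\Gamma|\,d!\,(d-1)!}.
\]

\begin{theorem}\label{low}
Every spherical space form \(M=\Gamma\backslash S^{2d+1}\) satisfies
\[
 \limsup_{\lambda\to\infty}\frac{R_M(\lambda)}{\lambda^d\log\log\lambda}
 \geq\e^\gamma\kappa_M,\qquad
 \liminf_{\lambda\to\infty}\frac{R_M(\lambda)}{\lambda^d\log\log\lambda}
 \leq-\e^\gamma\kappa_M.
\]
\end{theorem}

\begin{theorem}\label{up}
Every spherical space form \(M=\Gamma\backslash S^{2d+1}\) satisfies
\[
 R_M(\lambda)=O_M\bigl(\lambda^d(\log\lambda)^{2/3}\bigr)
 \qquad(\lambda\geq2).
\]
\end{theorem}

The third theorem covers all the remaining manifolds in \eqref{class}.

\begin{theorem}\label{high}
Let \(M\) be as in \eqref{class}, with \(r\geq2\). There is a function
\(\Theta_M\), which is a uniform limit of bounded periodic functions, such
that for every \(\eps>0\)
\[
 N_M(\lambda)=\frac{c_d\deg X}{|\Gamma|}\lambda^{d+1}
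 +\Theta_M(\lambda)\lambda^d+O_{M,\eps}(\lambda^{d-1/4+\eps}).
\]
The function \(\Theta_M\) has no limit at infinity. In particular
\(R_M(\lambda)=O_M(\lambda^d)\), and this bound is sharp.
\end{theorem}

\begin{remark}
(1) By Theorems~\ref{low} and~\ref{high}, a manifold in \eqref{class}
satisfies \(R_M(\lambda)=O(\lambda^d)\) exactly when \(r\geq2\).

(2) We do not determine the maximal order of \(R_M\) in rank one. On
\(S^3\) one has \(N_M(\lambda)=2\sum_{n\leq\lambda}\sigma(n)\), so that
question contains the classical one for the sum-of-divisors function.
\end{remark}

\subsection{Proof strategy}

The eigenspaces on \(P\) are labelled by a weight \(\pm k\) for the circle
action and a lattice point \(m\) in a cone of dimension \(r\). The
eigenvalue is linear in \(k\) and quadratic in \(m\). Summation over \(k\)
therefore produces a smooth part and a weighted sum of values
\[
 \psi\left(\frac{\lambda-Q(m)}{|m|+\tau}\right),\qquad
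 \psi(u)=u-\lfloor u\rfloor-\frac12,
\]
where \(Q\) is a quadratic polynomial, \(|m|=m_1+\dots+m_r\), and
\(\tau\in\{0,d\}\). The smooth part might contain terms of size
\(\lambda^{d+1/2}\) and \(\lambda^d\log\lambda\). We exclude them by
comparison with the heat trace of the sub-Laplacian, which corresponds to
\(\tau=d/2\). Weyl's character formula shows that the non-scalar elements
of \(\Gamma\) are negligible, because they have no fixed points.

In every rank, the slice \(|m|=j\) has total weight comparable to
\(\lambda^d/j\). If \(r=1\), a slice is a single point. The upper bound
then follows from an estimate of Walfisz. For the lower bound we average
over multiples of \(\operatorname{lcm}(1,\dots,y)\), where many sawtooth
functions jump together. If \(r\geq2\), then \(Q\) is quadratic along a
slice, and Gauss sums save a factor \(j^{1/2-\eps}\). The sum over the
slices then converges uniformly in \(\lambda\).

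\subsection{Backgrounds}

For elliptic operators, H\"ormander \cite{Hor68} proved the sharp general
remainder estimate, and Duistermaat and Guillemin \cite{DG75} showed that
it can be attained only in the presence of many periodic orbits. For the
Kohn Laplacian on forms of intermediate degree, the leading term comes from
the heat kernel constructions of Stanton and Tartakoff \cite{ST84} and of
Beals, Greiner and Stanton \cite{BGS84}; see also Ponge \cite{Pon08}.

On functions the Kohn Laplacian is not hypoelliptic. The leading term on
spheres was obtained from Folland's spectrum by Bansil and Zeytuncu
\cite{BZ20} and by Bosch, Gonzales, Spinelli, Udell and Zeytuncu
\cite{BGS22}. It was extended to lens spaces in \cite{FKP23} and to general
quotients of spheres in \cite{CRSZ}. On the sphere itself, the mere failure
of \(O(\lambda^d)\) can be read off from Folland's multiplicities and
Gronwall's theorem \cite{Gro13}, without information on the sign. On
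\(S^3\), Theorems~\ref{low} and~\ref{up} reduce to results of P\'etermann
\cite{Pet87} and Walfisz \cite{Wal60}. We know of no earlier remainder
estimate in higher rank.

The closest work concerns the sub-Laplacian on compact Heisenberg
manifolds. Strichartz \cite{Str16} bounded the remainder there by
\(O(\lambda^d\log\lambda)\) and conjectured \(O(\lambda^d)\). Mao and Zhang
\cite{MZ26} refuted the conjecture by proving the counterparts of
Theorems~\ref{low} and~\ref{up}. In rank one we use two of their
techniques: the application of Walfisz's estimate in residue classes, and
the comparison of the two one-sided values of a sawtooth sum at multiples
of a least common multiple. Averaging an error term over a progression goes
back to Erd\H os and Shapiro \cite{ES51}, and was developed in
\cite{Pet87,AP91}. Our sawtooth functions carry phases that depend on the
index. Their individual means on a progression need not vanish, and we
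obtain cancellation from the equidistribution of divisors in residue
classes.

Section~\ref{pre} reduces the counting function to sawtooth sums in
arbitrary rank. Theorems~\ref{up}, \ref{low} and~\ref{high} are proved in
Sections~\ref{sup}, \ref{slow} and~\ref{shigh}, respectively. Implied
constants may depend on \(M\) and \(\eps\) throughout.

\section{Preliminaries}\label{pre}

\subsection{The spectrum}

Choose a maximal torus of \(K\) and positive roots of \(G\) compatible with
the complex structure of \(X\). Let \(\rho\) be their half-sum. Roots of
\(K\) are called compact, and there are \(d\) noncompact positive roots. On
each simple factor, long roots are given squared length \(2\). Write
\(X=\prod X_\nu\), with \(X_\nu\) irreducible of dimension \(d_\nu\). The
highest weight of \(V\) is \(\varpi=\sum a_\nu\varpi_\nu\), where the
\(a_\nu\) are positive integers. Here \(\ip{\varpi_\nu}\alpha\) equals \(1\)
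on the noncompact positive roots of the \(\nu\)-th factor and \(0\) on all
other positive roots.

In each factor, take the standard maximal sequence of strongly orthogonal
long noncompact positive roots, starting from the highest root. List all of
these as \(\beta_1,\dots,\beta_r\), in one block for each factor. Let
\(\mathcal C\subset[0,\infty)^r\) be the cone of vectors that are
nonincreasing on each block, and put \(\Lambda=\mathcal C\cap\Z^r\). We use
the following published facts.

\begin{enumerate}
\item[(a)] For \(k\geq0\), the \(L^2\) functions on \(P\) with
\(f(\zeta z)=\zeta^kf(z)\) for \(|\zeta|=1\) form the multiplicity-free sum
of the irreducible \(G\)-modules \(V_{k,m}\), \(m\in\Lambda\), with highest
weights \(\mu(k,m)=k\varpi+\sum m_i\beta_i\) (Schlichtkrull \cite{Sch84}).
The CR functions among them form \(V_{k,0}\).
\item[(b)] Exactly \(d-r\) compact positive roots are not orthogonal to the
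span of the \(\beta_i\) (the restricted root theorem \cite{Moo64}).
\item[(c)] The irreducible \(K\)-modules with highest weights
\(\sum m_i\beta_i\), where \(m\in\Lambda\) and \(|m|=j\), add up to the
\(j\)-th symmetric power of the \(d\)-dimensional isotropy module (Schmid
\cite{Sch69}).
\item[(d)] The sub-Laplacian \(\Delta\) of a compact strictly pseudoconvex
pseudohermitian manifold of dimension \(2d+1\) satisfies
\(\operatorname{Tr}\e^{-t\Delta}=ct^{-d-1}+O(t^{-d})\) as \(t\downarrow0\),
for some constant \(c\) \cite{BGS84,Pon08}.
\end{enumerate}

Put \(a(i)=a_\nu\) when \(i\) lies in the \(\nu\)-th block, and define
\[
 Q(m)=\sum_{i=1}^r\frac{m_i^2+\ip{\beta_i}\rho m_i}{a(i)}.
\]

\begin{lemma}\label{spec}
The operator \(\Box\) acts by \(k|m|+Q(m)\) on \(V_{k,m}\), and by
\(k(|m|+d)+Q(m)\) on \(\overline{V_{k,m}}\). The sub-Laplacian
\(\Delta=\frac12(\Box+\overline\Box)\) acts on both spaces by
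\(k(|m|+d/2)+Q(m)\).
\end{lemma}

\begin{proof}
On functions of weight \(k\), the operator \(\Box\) is the Kodaira
Laplacian of the \(k\)-th power of the line bundle. It splits as
\(\sum\Box_\nu\) over the factors of \(X\), and the Bochner--Kodaira
identity gives \(\overline\Box_\nu-\Box_\nu=d_\nu k\). Since \(X_\nu\) is
symmetric, \(\frac12(\Box_\nu+\overline\Box_\nu)\) is a constant \(t_\nu\)
times the difference of the Casimir operators of the \(\nu\)-th factors of
\(G\) and \(K\). On \(V_{k,0}\) this difference is the sum of
\(\ip{k\varpi}\alpha\) over the noncompact positive roots of that factor,
which is \(ka_\nu d_\nu\). As \(\Box_\nu\) vanishes there,
\(t_\nu=1/(2a_\nu)\).

It follows that \(\Box_\nu\) acts on \(V_{k,m}\) by \(1/(2a_\nu)\) times the
\(\nu\)-th component of
\(\ip\mu{\mu+2\rho}-\ip{k\varpi}{k\varpi+2\rho}\), where \(\mu=\mu(k,m)\).
The sum over \(\nu\) is \(k|m|+Q(m)\). The other assertions follow from
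\(\overline\Box-\Box=dk\).
\end{proof}

In Weyl's dimension formula for \(V_{k,m}\), only the \(d\) noncompact
factors involve \(k\). By (b), only \(d-r\) compact factors involve \(m\).
Thus
\begin{equation}\label{dim}
 D(k,m):=\dim V_{k,m}=\sum_{s=0}^dD_s(m)k^s,\qquad \deg D_s\leq2d-r-s,
\end{equation}
with polynomials \(D_s\). The product of the compact factors is the
dimension of the \(K\)-module in (c), and \(D(k,0)\) is the Hilbert
polynomial of \(X\). Therefore
\begin{equation}\label{schmid}
 \sum_{|m|=j}D_d(m)=\frac{\deg X}{d!}\binom{j+d-1}{d-1}.
\end{equation}

\subsection{Reduction to sawtooth sums}

Let \(\tau\in\{0,d/2,d\}\). Sums over \(m\) run through \(\Lambda\), with
\(m=0\) omitted when \(\tau=0\). Set
\[
 u_\tau(m)=\frac{\lambda-Q(m)}{|m|+\tau},\qquad
 W_\tau(\lambda)=\sum_{Q(m)\leq\lambda}D(u_\tau(m),m)\,\psi(u_\tau(m)).
\]
We write \(J=|m|+1\). There are \(O(J^{r-1})\) lattice points with a given
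\(J\). For \(\lambda\geq1\), the condition \(Q(m)\leq\lambda\) implies
\(J\ll\sqrt\lambda\) and \(u_\tau(m)+J\ll\lambda/J\). In this range
\eqref{dim} gives
\begin{equation}\label{top}
 D(u_\tau(m),m)=\frac{D_d(m)}{(|m|+\tau)^d}\lambda^d
 +O(\lambda^{d-1}J^{2-r}).
\end{equation}
This also holds for real \(m\in\mathcal C\) with \(|m|\geq1\) and
\(Q(m)\leq\lambda\). We shall twice need the bound
\begin{equation}\label{small}
 \sum_{Q(m)\leq\lambda}(\lambda/J)^{d-1}J^{d-r}\ll\lambda^{d-1/2}.
\end{equation}

\begin{proposition}\label{red}
There is a constant \(E\) such that
\[
 N_P(\lambda)=c_d\deg X\,\lambda^{d+1}+E\lambda^d
 -W_0(\lambda)-W_d(\lambda)+O(\lambda^{d-1/2}).
\]
\end{proposition}

We first expand the smooth part
\[
 \Sigma_\tau(\lambda)=\sum_{Q(m)\leq\lambda}F_\tau(m),\qquad
 F_\tau(m)=\sum_{s=0}^d\frac{D_s(m)}{s+1}u_\tau(m)^{s+1}.
\]

\begin{lemma}\label{smooth}
We have
\[
 \Sigma_\tau(\lambda)=A_\tau\lambda^{d+1}+B\lambda^{d+1/2}
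 +C_\tau\lambda^d\log\lambda+E_\tau\lambda^d+O(\lambda^{d-1/2}),
\]
where \(B\) is independent of \(\tau\), \(C_\tau\) is affine in \(\tau\), and
\(A_\tau=\frac1{d+1}\sum_mD_d(m)(|m|+\tau)^{-d-1}\).
\end{lemma}

\begin{proof}
Put \(T=\sqrt\lambda\). Let \(\chi\) be smooth on \([0,\infty)\), equal to
\(1\) near \(0\), and supported in \([0,1/2]\). We split the sum by the
weights \(\chi(|m|/T)\) and \(1-\chi(|m|/T)\).

In the first part, \(Q(m)\leq\lambda\) is automatic for large \(\lambda\).
Write \(F_\tau(m)=\sum_{i=0}^{d+1}\lambda^{d+1-i}g_i(m)\). Then \(g_i\) is a
linear combination, with coefficients independent of \(\tau\), of the
functions
\[
 D_s(m)Q(m)^{s-d+i}(|m|+\tau)^{-s-1},\qquad \max(0,d-i)\leq s\leq d.
\]
By Ehrhart's theorem with polynomial weights, the sum of a polynomial of
degree \(p\) over \(\{m\in\Lambda:|m|=j\}\) is a quasi-polynomial in \(j\)
of degree at most \(p+r-1\). Hence \eqref{dim} yields, for \(j\geq1\),
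\begin{equation}\label{quasi}
 \sum_{|m|=j}g_i(m)=\xi_i(j)j^{2i-2}+\eta_i(j)j^{2i-3}+O(j^{2i-4}),
\end{equation}
where \(\xi_i,\eta_i\) are periodic, \(\xi_i\) is independent of \(\tau\),
and \(\eta_i\) is affine in \(\tau\).

Let \(\xi\) be periodic with mean \(\bar\xi\), and let \(p\in\Z\). The
Mellin transform \(\widetilde\chi(s)\) has its only pole at \(s=0\). The
series \(\sum\xi(j)j^{p-s}\) continues meromorphically, with at most one
pole, at \(s=p+1\). Mellin inversion gives
\[
 \sum_{j\geq1}\xi(j)j^p\chi(j/T)=\text{const}+O(T^{-3})+
 \begin{cases}
 \bar\xi\,\widetilde\chi(p+1)T^{p+1},&p\neq-1,\\
 \bar\xi\log T,&p=-1.
 \end{cases}
\]
Summed against \(\chi(j/T)\), the error in \eqref{quasi} gives a constant
plus \(O(T^{2i-3})\). The term \(m=0\), if present, is a polynomial in
\(\lambda\) of degree \(d+1\). After multiplication by \(T^{2d+2-2i}\) and
summation over \(i\), the first part has an expansion of the required form.
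Its logarithmic term comes from \(\eta_1\) alone, and its leading
coefficient is \(\sum_mg_0(m)=A_\tau\).

For the second part, put \(h=1/T\) and split \(Q=Q_2+Q_1\) into its
quadratic and linear terms. By \eqref{dim}, this part equals
\[
 T^{2d+1-r}\sum_{m\in\Lambda}f(hm,h),\qquad
 f(y,h)=\bigl(1-Q_2(y)-hQ_1(y)\bigr)_+\,b(y,h),
\]
where \(b\) is smooth on \(\mathcal C\times[0,1]\) and \(b(y,0)\) is
independent of \(\tau\). The semigroup \(\Lambda\) is generated by a basis
of \(\Z^r\). So \(\mathcal C\) is tiled by the cells \(h(m+\Pi)\),
\(m\in\Lambda\), where \(\Pi\) is a parallelepiped of volume one. Let \(z\)
be the centre of \(\Pi\). Taylor's formula gives
\[
 h^rf(hm,h)=\int_{h(m+\Pi)}
 \bigl(f+h\,\partial_hf-h\,z\cdot\nabla_yf\bigr)(y,0)\,dy+O(h^{r+2}),
\]
except on the \(O(h^{1-r})\) cells within \(O(h)\) of \(\{Q_2=1\}\). On
those cells the error is \(O(h^{r+1})\), because \(f\) is Lipschitz. Only
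\(O(h^{-r})\) cells contribute, so the total error is \(O(h^2)\). The second
part is therefore \(B'T^{2d+1}+E'_\tau T^{2d}+O(T^{2d-1})\), with
\(B'=\int_{\mathcal C}f(y,0)\,dy\) independent of \(\tau\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{red}]
Define
\[
 \mathcal N_\tau(\lambda)=\sum_{Q(m)\leq\lambda}
 \Bigl(\tfrac12D(0,m)+\sum_{1\leq k\leq u_\tau(m)}D(k,m)\Bigr).
\]
By Lemma~\ref{spec}, \(N_P=\mathcal N_0+\mathcal N_d-\frac12\), and
\(2\mathcal N_{d/2}\) is the counting function of \(\Delta\), including its
zero eigenvalue. Apply the Euler--Maclaurin formula to the polynomial
\(D(\cdot,m)\). The bracket becomes
\(F_\tau(m)-\psi(u_\tau(m))D(u_\tau(m),m)\), plus bounded multiples of the
\(k\)-derivatives of \(D\) at the two endpoints. These derivatives are
\(O((\lambda/J)^{d-1}J^{d-r})\), so \eqref{small} gives
\begin{equation}\label{EM}
 \mathcal N_\tau=\Sigma_\tau-W_\tau+O(\lambda^{d-1/2}).
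\end{equation}

Since \(\psi\) has a bounded primitive and \(D(\cdot,m)\) is positive and
increasing,
\begin{align*}
 \int_0^\lambda W_\tau(x)\,dx
 &=\sum_{Q(m)\leq\lambda}(|m|+\tau)\int_0^{u_\tau(m)}\psi(v)D(v,m)\,dv\\
 &\ll\sum_{Q(m)\leq\lambda}\lambda^dJ^{1-r}\ll\lambda^{d+1/2}.
\end{align*}
Insert \eqref{EM} and Lemma~\ref{smooth} into
\(\operatorname{Tr}\e^{-t\Delta}
=2t\int_0^\infty\e^{-t\lambda}\mathcal N_{d/2}(\lambda)\,d\lambda\), and
integrate the term \(W_{d/2}\) by parts. We obtain
\[
 \operatorname{Tr}\e^{-t\Delta}
 =b_1A_{d/2}\,t^{-d-1}+b_2B\,t^{-d-1/2}
 +b_3C_{d/2}\,t^{-d}\log(1/t)+O(t^{-d}),
\]
with positive constants \(b_1,b_2,b_3\). Fact (d) forces \(B=C_{d/2}=0\).
Hence \(C_0+C_d=2C_{d/2}=0\). Finally, \(A_0+A_d=c_d\deg X\) by
\eqref{schmid}. Adding \eqref{EM} for \(\tau=0\) and \(\tau=d\) proves the
proposition.
\end{proof}

\subsection{Finite quotients}

Let \(\ell\) be the number of scalar matrices in \(\Gamma\). Let \(P_\ell\)
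be the circle bundle defined like \(P\), with \(\ell\varpi\) in place of
\(\varpi\). The corresponding degree is \(\ell^d\deg X\).

\begin{proposition}\label{quot}
For every \(M\) in \eqref{class},
\[
 N_M(\lambda)=\frac\ell{|\Gamma|}N_{P_\ell}(\lambda/\ell)
 +O(\lambda^{d-1/2}).
\]
\end{proposition}

\begin{proof}
The number \(N_M(\lambda)\) is the average over \(\Gamma\) of the traces on
the sum of the eigenspaces of \(P\) with eigenvalues in \((0,\lambda]\). On
\(V_{k,m}\) or its conjugate, the traces of the scalars add up to
\(\ell D(k,m)\) if \(\ell\mid k\), and to zero otherwise. Passing from
\(\varpi\) to \(\ell\varpi\) replaces \(D(k,m)\) by \(D(\ell k,m)\) and
\(Q\) by \(Q/\ell\). So the scalars give exactly the stated main term.

A non-scalar element acts on \(V\) as \(\zeta g\), with \(|\zeta|=1\) and
\(g\in G\). After conjugation, \(g\) lies in the maximal torus. Let
\(\Phi_g\) be the set of positive roots with \(g^\alpha=1\). Multiply Weyl's
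character formula by its denominator and apply
\(\prod_{\alpha\in\Phi_g}\partial_\alpha\) at \(g\). This expresses the
trace on \(V_{k,m}\) as
\begin{equation}\label{char}
 \sum_w b_w\,\zeta^kg^{w\mu}
 \prod_{\alpha\in\Phi_g}\ip{\mu+\rho}{w^{-1}\alpha},\qquad\mu=\mu(k,m),
\end{equation}
where \(w\) runs over the Weyl group and the \(b_w\) do not depend on
\(\mu\).

Fix \(w\) and put \(g_w=w^{-1}gw\). The roots \(w^{-1}\alpha\) in
\eqref{char} are trivial on \(g_w\). If every noncompact root were trivial
on \(g_w\), this isometry would fix the base point of \(X\) and its tangent
space. It would then act trivially on \(X\), so \(g\) would be central and
\(\zeta g\) scalar. Thus the product in \eqref{char} has at most \(d-1\)
noncompact factors. By (b), it is a polynomial in \(k\) of size
\(O((\lambda/J)^{d-1}J^{d-r})\) on \([0,u_\tau(m)]\).

The exponential in \eqref{char} is \(z_w^k\) times a unimodular function of
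\(m\), where \(z_w=\zeta g_w^\varpi\). The element \(\zeta g_w\) rotates the
fibre of \(P\) over the base point by \(z_w^{-1}\). It is conjugate to an
element without fixed points, so \(z_w\neq1\). By partial summation, the sum
of \eqref{char} over \(k\leq u_\tau(m)\) is still
\(O((\lambda/J)^{d-1}J^{d-r})\). The same holds for the conjugate modules,
and \eqref{small} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{up}}\label{sup}

In this section and the next, \(M=\Gamma\backslash S^{2d+1}\). The relevant
arithmetic sum is
\begin{equation}\label{S}
 S(\lambda)=\sum_\pm\sum_{n\leq\sqrt\lambda}\frac1n\,
 \psi\left(\frac\lambda{\ell n}-\frac{n\pm d}\ell\right).
\end{equation}

\begin{lemma}\label{one}
We have
\(R_M(\lambda)=-\ell\kappa_M\lambda^dS(\lambda)+O(\lambda^d)\).
\end{lemma}

\begin{proof}
By Proposition~\ref{quot}, we may apply Proposition~\ref{red} to \(P_\ell\)
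at \(\lambda/\ell\). Here \(m=j\) is a single integer,
\(Q(j)=j(j+d)/\ell\), and the degree is \(\ell^d\). Put \(n=j+\tau\). The
argument of the sawtooth is
\[
 \frac{\lambda-j(j+d)}{\ell n}=\frac\lambda{\ell n}-\frac{n\pm d}\ell,
\]
with the upper sign for \(\tau=0\) and the lower sign for \(\tau=d\). By
\eqref{top} and \eqref{schmid}, its weight is
\[
 \frac{\lambda^d}{d!\,(d-1)!\,n}+O(\lambda^dn^{-2}+\lambda^{d-1}n).
\]
The errors sum to \(O(\lambda^d)\). The range of \(n\) differs from
\(1\leq n\leq\sqrt\lambda\) by \(O(1)\) terms, which also contribute
\(O(\lambda^d)\).
\end{proof}

The next estimate is \cite[Hilfssatz~5]{Wal60}, in the form recorded in
\cite{MZ26}.

\begin{lemma}[Walfisz]\label{wal}
For integers \(\ell\geq1\), \(a\) and \(b\), and for \(x\geq2\),
\[
 \sum_{\substack{n\leq\ell x\\ n\equiv a\ (\mathrm{mod}\ \ell)}}
 \frac1n\,\psi\left(\frac xn-\frac b\ell\right)\ll_\ell(\log x)^{2/3}.
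\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{up}]
Split \eqref{S} into the classes \(n\equiv a\pmod\ell\), and put
\(b=a\pm d\). Lemma~\ref{wal} with \(x=\lambda/\ell\) bounds each resulting
sum, once it is extended to \(n\leq\lambda\). It remains to show that the
added terms contribute \(O(1)\).

On \([\sqrt\lambda,\lambda]\), the function
\(f(u)=u^{-1}\psi(\lambda/(\ell u)-b/\ell)\) has \(O(\sqrt\lambda)\) jumps,
each of size at most \(\lambda^{-1/2}\). Between the jumps,
\(f'(u)\ll\lambda u^{-3}\). Its total variation is therefore \(O(1)\), and
its sum over a class modulo \(\ell\) equals
\[
 \frac1\ell\int_{\sqrt\lambda}^\lambda f(u)\,du+O(1)
 =\frac1\ell\int_{1/\ell}^{\sqrt\lambda/\ell}
 \psi\left(v-\frac b\ell\right)\frac{dv}v+O(1)=O(1).
\]
Thus \(S(\lambda)\ll(\log\lambda)^{2/3}\), and Lemma~\ref{one} applies.
\end{proof}

\section{Proof of Theorem~\ref{low}}\label{slow}

We shall deduce Theorem~\ref{low} from the following statement about the
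sum \eqref{S}.

\begin{theorem}\label{arith}
For all positive integers \(\ell\) and \(d\),
\[
 \limsup_{\lambda\to\infty}\frac{S(\lambda)}{\log\log\lambda}
 \geq\frac{\e^\gamma}\ell,\qquad
 \liminf_{\lambda\to\infty}\frac{S(\lambda)}{\log\log\lambda}
 \leq-\frac{\e^\gamma}\ell.
\]
\end{theorem}

\subsection{Divisors of a least common multiple}

Let \(y\to\infty\) through the integers, and put
\[
 L=\operatorname{lcm}(1,\dots,y)=\prod_pp^{e_p},\qquad
 H=\sum_{n\mid L}\frac1n.
\]
For each fixed prime \(p\) we have \(e_p\to\infty\). The estimates of
Chebyshev and Mertens give
\begin{equation}\label{mert}
 \log L\asymp y,\qquad
 H=\prod_{p\leq y}\frac{1-p^{-e_p-1}}{1-p^{-1}}\sim\e^\gamma\log y.
\end{equation}

\begin{lemma}\label{div}
For every residue class \(a\) modulo \(\ell\),
\[
 \sum_{\substack{n\mid L\\ n\equiv a\ (\mathrm{mod}\ \ell)}}\frac1n
 =\frac H\ell+o(H).
\]
Moreover, \(\sum_{n\nmid L}(n,L)\,n^{-2}=o(H)\).
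\end{lemma}

\begin{proof}
Choose a divisor \(n\) of \(L\) with probability \(1/(Hn)\). Write
\(n=n_1n_2\), where \(n_1\) is composed of primes dividing \(\ell\) and
\((n_2,\ell)=1\). The two factors are independent. Each admissible value
\(v\) of \(n_1\) has limiting probability
\(v^{-1}\prod_{p\mid\ell}(1-1/p)\). For a nonprincipal character \(\omega\)
modulo \(\ell\), the Euler product shows that
\[
 |\mathbb E\,\omega(n_2)|\ll
 \exp\Bigl(-\sum_{p\leq y,\ p\nmid\ell}
 \frac{1-\operatorname{Re}\omega(p)}p\Bigr).
\]
This tends to zero by Dirichlet's theorem, so \(n_2\) becomes uniformly
distributed among the units modulo \(\ell\). These two limit laws are those
of the factors in the decomposition of a Haar-random element of
\(\prod_{p\mid\ell}\Z_p\) into such an integer \(v\) and a unit. Hence \(n\)
becomes uniformly distributed modulo \(\ell\).

For the second assertion, note that
\[
 \sum_{n\geq1}\frac{(n,L)}{n^2}
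 =\prod_p\Bigl(\sum_{i=0}^{e_p}p^{-i}+\frac{p^{-e_p}}{p^2-1}\Bigr)
 \leq H\prod_p\Bigl(1+\frac{p^{-e_p}}{p^2-1}\Bigr).
\]
The last product tends to \(1\) by dominated convergence. The divisors of
\(L\) contribute exactly \(H\) to the left side.
\end{proof}

\subsection{One-sided means on a progression}

Let \(\psi^-(u)=\lim_{v\uparrow u}\psi(v)\), and let \(\theta\) denote
either \(\psi\) or \(\psi^-\). Both functions satisfy
\begin{equation}\label{dist}
 \sum_{b=0}^{v-1}\theta\left(u+\frac bv\right)=\theta(vu)\qquad(v\geq1),
\end{equation}
while \(\psi(0)=-\frac12\) and \(\psi^-(0)=\frac12\). Define
\[
 S_\theta(\lambda)=\sum_\pm\sum_{n\leq L}\frac1n\,
 \theta\left(\frac\lambda{\ell n}-\frac{n\pm d}\ell\right).
\]

\begin{lemma}\label{mean}
As \(y\to\infty\),
\[
 \frac1L\sum_{L<t\leq2L}S_\theta(\ell Lt)=\frac{2\theta(0)}\ell H+o(H).
\]
\end{lemma}

\begin{proof}
Fix \(n\leq L\) and a sign, and put \(v=n/(n,L)\). As \(t\) runs over \(v\)
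consecutive integers, \(Lt/n\) runs over all multiples of \(1/v\) modulo
one. By \eqref{dist},
\[
 \frac1L\sum_{L<t\leq2L}\theta\left(\frac{Lt}n-\frac{n\pm d}\ell\right)
 =\frac1v\,\theta\left(-\frac{v(n\pm d)}\ell\right)+O\left(\frac vL\right).
\]
Multiply by \(1/n\) and sum. Since \(v\leq n\), the errors total \(O(1)\).
The terms with \(n\nmid L\) give \(o(H)\), by the second part of
Lemma~\ref{div}. If \(n\mid L\), then \(v=1\). By the first part of that
lemma and \eqref{dist}, these terms give, for each sign,
\[
 \frac H\ell\sum_{b=0}^{\ell-1}\theta\left(\frac b\ell\right)+o(H)
 =\frac{\theta(0)}\ell H+o(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
On the interval \(I=(\ell L^2,2\ell L^2]\) we have
\(\sqrt\lambda\asymp L\). Consequently, uniformly on \(I\),
\[
 S(\lambda)=S_\psi(\lambda)+O(1),\qquad\log\log\lambda=\log y+O(1).
\]
Lemma~\ref{mean} with \(\theta=\psi\) gives a point of \(I\) where
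\(S_\psi\leq-H/\ell+o(H)\). With \(\theta=\psi^-\), it gives a point of
\(I\) where \(S_{\psi^-}\geq H/\ell+o(H)\). Since \(S_{\psi^-}\) is the left
limit of \(S_\psi\), a slightly smaller point of \(I\) satisfies
\(S_\psi\geq H/\ell+o(H)\). Both claims now follow from \eqref{mert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
By Lemma~\ref{one},
\[
 \frac{R_M(\lambda)}{\lambda^d\log\log\lambda}
 =-\ell\kappa_M\frac{S(\lambda)}{\log\log\lambda}+o(1),
\]
and Theorem~\ref{arith} gives the two inequalities.
\end{proof}

\section{Proof of Theorem~\ref{high}}\label{shigh}

From now on \(r\geq2\) and \(\tau\in\{0,d\}\). We prove the following
description of the sawtooth sums in Proposition~\ref{red}.

\begin{theorem}\label{series}
The series
\begin{equation}\label{Psi}
 \Psi_\tau(\lambda)=\sum_{\substack{j\geq0\\ j+\tau>0}}\frac1{(j+\tau)^d}
 \sum_{|m|=j}D_d(m)\,\psi\left(\frac{\lambda-Q(m)}{j+\tau}\right)
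\end{equation}
converges uniformly on \(\mathbb R\), and
\(W_\tau(\lambda)=\lambda^d\Psi_\tau(\lambda)+O(\lambda^{d-1/4+\eps})\).
\end{theorem}

The cancellation on a slice is of the same kind as in the count of lattice
points under a parabola \cite{Pop75}. We give the proof, since we need
weights and uniformity in \(\lambda\).

\begin{lemma}\label{slice}
Let \(j\geq1\) be an integer, let \(\mathcal K\) be a convex subset of
\(\{y\in\mathcal C:|y|=j\}\), and let \(p\) be a real polynomial on
\(\mathbb R^r\) of degree at most \(3d\). Then, uniformly in
\(\lambda\in\mathbb R\), \(\mathcal K\) and \(p\),
\[
 \sum_{m\in\mathcal K\cap\Z^r}p(m)\,\psi(u_\tau(m))
 \ll j^{r-3/2+\eps}\sup_{\mathcal K}|p|.
\]
\end{lemma}

\begin{proof}
Fix \(m_3,\dots,m_r\), which can be done in \(O(j^{r-2})\) ways. The
remaining points lie on a segment parallel to \((1,-1,0,\dots,0)\). They are
parametrized by \(t=m_1\), which runs over at most \(j+1\) consecutive
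integers. On this segment \(p\) has boundedly many intervals of
monotonicity. Put \(n=j+\tau\), and write \(f(t)\) for \(u_\tau(m)\). By
partial summation, it suffices to prove
\begin{equation}\label{line}
 \sum_{t\in I}\psi(f(t))\ll n^{1/2+\eps}
\end{equation}
for every set \(I\) of at most \(n+1\) consecutive integers.

The function \(f\) is a quadratic polynomial with \(f''=-a/(bn)\), where
\(a\) and \(b\) are fixed positive integers such that
\(a/b=2/a(1)+2/a(2)\). For an integer \(h\geq1\), squaring gives
\[
 \Bigl|\sum_{t\in I}\e^{2\pi ihf(t)}\Bigr|^2
 \leq\sum_{|v|\leq n}\min\Bigl(n+1,\Bigl\|\frac{ahv}{bn}\Bigr\|^{-1}\Bigr),
\]
where \(\|\cdot\|\) is the distance to the nearest integer. Let
\(g=(ah,bn)\), so that \(g\ll(h,n)\). The summand on the right has period
\(bn/g\). The range of \(v\) is covered by \(O(g)\) periods, and each
contributes \(O(n+(n/g)\log2n)\). The right side is thus
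\(O(n(h,n)\log2n)\). The inequalities of Koksma and Erd\H os--Tur\'an now
give
\[
 \sum_{t\in I}\psi(f(t))
 \ll1+(n\log2n)^{1/2}\sum_{h\leq n}\frac{(h,n)^{1/2}}h
 \ll n^{1/2}(\log2n)^{3/2}\sum_{q\mid n}q^{-1/2}.
\]
The divisor bound yields \eqref{line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
Apply Lemma~\ref{slice} with \(p=D_d\), which is \(O(j^{d-r})\) on the
slice. It shows that the \(j\)-th term of \eqref{Psi} is
\(O(j^{-3/2+\eps})\), uniformly in \(\lambda\). This proves uniform
convergence. The same bound holds when the convex condition
\(Q(m)\leq\lambda\) is imposed. For large \(\lambda\), that condition is
automatic if \(j\leq\sqrt\lambda/2\). Hence
\begin{equation}\label{trunc}
 \sum_{Q(m)\leq\lambda}\frac{D_d(m)}{(|m|+\tau)^d}\,\psi(u_\tau(m))
 =\Psi_\tau(\lambda)+O(\lambda^{-1/4+\eps}).
\end{equation}

Next, for fixed \(j\geq1\) and \(\lambda\), consider
\[
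 p(m)=D\left(\frac{\lambda-Q(m)}{j+\tau},m\right)
 -\frac{D_d(m)}{(j+\tau)^d}\lambda^d.
\]
By \eqref{dim}, this polynomial has degree at most \(3d\). By \eqref{top},
it is \(O(\lambda^{d-1}j^{2-r})\) on the part of the slice where
\(Q\leq\lambda\). Lemma~\ref{slice} shows that \(W_\tau(\lambda)\) differs
from \(\lambda^d\) times the left side of \eqref{trunc} by
\[
 O\Bigl(\lambda^{d-1}
 +\lambda^{d-1}\sum_{1\leq j\ll\sqrt\lambda}j^{1/2+\eps}\Bigr)
 =O(\lambda^{d-1/4+\eps}),
\]
where the first term accounts for \(m=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
Form \(E\), \(\Psi_0\) and \(\Psi_d\) for the bundle \(P_\ell\).
Propositions~\ref{red} and~\ref{quot} and Theorem~\ref{series} give the
asserted expansion, with
\[
 \Theta_M(\lambda)=\frac{\ell^{1-d}}{|\Gamma|}
 \bigl(E-\Psi_0(\lambda/\ell)-\Psi_d(\lambda/\ell)\bigr).
\]
The \(j\)-th term of \eqref{Psi} is bounded and has the integer period
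\(j+\tau\). Thus \(\Theta_M\) is a uniform limit of bounded periodic
functions.

Finally, Lemma~\ref{spec} with \(m=0\) shows that \(dk\) is an eigenvalue on
\(P_\ell\) of multiplicity \(\gg k^d\). By Proposition~\ref{quot}, \(N_M\)
jumps by \(\gg\lambda^d\) at \(\lambda=\ell dk\) for all large \(k\). If
\(\Theta_M\) had a limit at infinity, the expansion would make every jump
\(o(\lambda^d)\). So it has no limit.
\end{proof}

\end{document}
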